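\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Pp}{\mathcal{P}^+}
\newcommand{\Pm}{\mathcal{P}^-}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1 (#2).}}

\title[A short proof of parabolic partial regularity]
{A short proof of partial regularity for fully nonlinear uniformly
parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partial regularity, viscosity solutions, parabolic equations,
area formula.}
\subjclass[2020]{35B65, 35K55, 35D40}

\begin{document}

\begin{abstract}
We give a short proof of Daniel's partial regularity theorem for uniformly
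parabolic equations with a $C^1$ nonlinearity, and of the $W^{3,\eps}$
estimate behind it. The main point is a direct derivation of the parabolic
$W^{2,\eps}$ estimate. The map sending a contact point to the vertex of its
paraboloid is almost onto and has Jacobian close to one. The area formula
turns these two facts into an inequality for a distribution function, and one
integration gives the estimate, without coverings, envelopes or induction on
the opening.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and statement}

We study the regularity of viscosity solutions of
\begin{equation}\label{eq}
\partial_t u+F(D^2u)=0\quad\text{in }\Omega\subseteq\R^{d+1},
\end{equation}
where $F$ is uniformly elliptic and $C^1$, but need not be convex or concave.
For the elliptic equation $F(D^2u)=0$, Armstrong, Silvestre and
Smart~\cite{ASS} showed that the singular set has positive codimension.
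Daniel~\cite{Dan} established the parabolic counterpart, which we reprove
here. Conditions (F1) and (F2) are stated in Section~\ref{s:hyp}. A constant is
\emph{universal} if it is determined by $d$ and the ellipticity constants
$\lambda,\Lambda$.

\begin{theorem}\label{t:main}
There is a universal $\eps_0>0$ with the following property. If $F$ satisfies
\textup{(F1)} and \textup{(F2)}, and $u\in C(\Omega)$ is a viscosity solution
of~\eqref{eq} in an open set $\Omega$, then there is a relatively closed set
$\Sigma\subseteq\Omega$, of Hausdorff dimension at most $d+1-\eps_0$, such that
$u\in C^{2,\alpha}_{\rm loc}(\Omega\setminus\Sigma)$ for all $\alpha\in(0,1)$.
\end{theorem}

The statement is an interior one, as is the proof in~\cite{Dan}. If
$\partial\Omega$ has dimension $d$, as it does for a cylinder, then
$\Sigma\cup\partial\Omega$ is closed in $\R^{d+1}$ and obeys the same bound.

Theorem~\ref{t:main} rests on an estimate for the equation
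\begin{equation}\label{eqg}
\partial_t u+F(D^2u)=g\quad\text{in }Q_1 .
\end{equation}
Here $Q_r(x,t)=B_r(x)\times(t-r^2,t)$ and $Q_r=Q_r(0,0)$. By a \emph{quadratic
polynomial} we mean a function $a+p\cdot x+bt+\frac12x\cdot Mx$ with $M$
symmetric. For $z=(x,t)\in Q_{3/4}$, let $\Psi(z)$ be the infimum of those
$A\ge0$ for which some quadratic polynomial $P$ satisfies
$\partial_tP+F(D^2P)=g(z)$ and
\[
|u(y,s)-P(y,s)|\le\tfrac16A\big(|y-x|^3+|s-t|^{3/2}\big)
\quad\text{for all }(y,s)\in Q_{3/4},\ s\le t .
\]
The quantity $\Psi(u,Q_{3/4})$ of~\cite{Dan} is defined without the constraint
on $\partial_tP+F(D^2P)$, so it is no larger than ours. Throughout, we write
\[
V:=Q_{1/2}\big(0,-\tfrac14\big),\qquad
L:=\sup_{Q_1}|u|+|F(0)|+\|g\|_{C^{0,1}(Q_1)} .
\]

\begin{theorem}[Parabolic $W^{3,\eps}$ estimate]\label{t:w3}
There are universal constants $C>0$ and $\eps\in(0,1)$ such that, if $F$
satisfies \textup{(F1)}, $g\in C^{0,1}(Q_1)$ and $u\in C(Q_1)$
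solves~\eqref{eqg}, then
\[
\big|\{z\in V:\Psi(z)>\kappa\}\big|\le C\,(L/\kappa)^{\eps}
\quad\text{for all }\kappa>0 .
\]
\end{theorem}

We keep the plan of~\cite{ASS,Dan}: a $W^{2,\eps}$ estimate is applied to $Du$,
and the resulting expansions are combined with the regularity of flat
solutions, due to Savin~\cite{Sav} and, for parabolic equations, to
Y.~Wang~\cite{YW}. Most of the work lies in the $W^{2,\eps}$ estimate, which
goes back to Lin~\cite{Lin}; see also~\cite{CC,LW1}. Its proof in~\cite{Dan}
uses an ABP inequality, a localizing barrier, a Vitali lemma for parabolic
balls and an iteration. Mooney~\cite{Moo} removed the localization and the
covering in the elliptic case, and Sen~\cite{Sen} recently did so in the
parabolic case. Both slide paraboloids tangent to an envelope of the
supersolution, show that the new contact points avoid the old ones, bound the
measure of the vertices from below, and iterate along a geometric sequence of
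openings.

Our argument never compares the contact sets of two different openings. Let
$\Theta$ be the least opening of a paraboloid touching a supersolution from
below in a cylinder $Q$. On the contact set $\{\Theta\le\kappa\}$, the Jacobian
of the vertex map is not merely bounded: it is essentially at most
$1+N\Theta/\kappa$, with $N$ universal. The image of this set is all of $Q$
except for a thin boundary layer. In the area formula, the term $1$ therefore
cancels the volume of the contact set, and what remains is
\begin{equation}\label{idea}
|\{\Theta>\kappa\}|\le\frac N\kappa\int_{\{\Theta\le\kappa\}}\Theta
+\frac C{\sqrt\kappa}.
\end{equation}
Integrating against $\kappa^{\eps-1}\,d\kappa$ bounds $\int\Theta^\eps$ when
$\eps=1/(N+2)$.

The vertex map and its Jacobian are standard~\cite{Tso,Sav,YW}, and the final
integration is the one familiar from Gehring's lemma~\cite{Geh}. The work
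closest in spirit is that of Nascimento and Teixeira~\cite{NT}, who also keep
the size of the Hessian in the Jacobian and integrate over all openings. They
do so within Mooney's envelope construction, and obtain sharp elliptic
exponents in low dimensions. A related use of the area formula, to bound the
complement of a contact set for rank-one convex functions, appears
in~\cite{Cas}. What we add is the inequality~\eqref{idea}, which makes the
envelope construction unnecessary. We do not try to match the exponents
of~\cite{Sen,NT}.

To pass from $Du$ to $u$, we use a comparison argument, as in~\cite{Dan}. We
run it in a cylinder whose width is adapted to the time increment, a device
going back to Kruzhkov~\cite{Kru}. One quadratic test function then suffices.
Apart from general facts about viscosity solutions and real analysis, the
only results we quote are the classical interior estimates of
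Proposition~\ref{p:classical}. In particular, the flatness theorem is proved
below in the form we need.

\medskip
\textbf{Structure of the article.} Section~\ref{s:prelim} fixes the notation,
treats flat solutions and deduces Theorem~\ref{t:main} from
Theorem~\ref{t:w3}. The $W^{2,\eps}$ estimate is proved in Section~\ref{s:w2},
and Theorem~\ref{t:w3} in Section~\ref{s:w3}.

\section{Preliminaries and deduction of partial regularity}\label{s:prelim}

\subsection{Hypotheses and notation}\label{s:hyp}

Fix $0<\lambda\le\Lambda$. For a symmetric $d\times d$ matrix $M$, set
\[
\Pp(M):=\max_{\lambda I\le A\le\Lambda I}\big(-\tr(AM)\big),\qquad
\Pm(M):=-\Pp(-M).
\]
The two conditions on $F$ are the following, for all symmetric $M,M'$.
\begin{itemize}
\item[(F1)] $\Pm(M-M')\le F(M)-F(M')\le\Pp(M-M')$.
\item[(F2)] $F\in C^1$ and $|DF(M)-DF(M')|\le\omega(|M-M'|)$, for some modulus
of continuity $\omega$.
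\end{itemize}
The symbols $D$ and $D^2$ refer to the space variables. H\"older spaces are
taken with respect to the distance $|x-y|+|t-s|^{1/2}$. Thus
$\|g\|_{C^{0,1}}$ is the sum of $\sup|g|$ and the Lipschitz constant of $g$ for
this distance, and $u\in C^{2,\alpha}$ means that $\partial_tu$ and $D^2u$
belong to $C^{0,\alpha}$. We write $|E|$ for the Lebesgue outer measure of $E$.

Equations and inequalities are meant in the viscosity sense~\cite{CIL,IS}. As
usual, a test function needs to touch only with respect to present and past
times. A \emph{polynomial solution} is a quadratic polynomial that
solves~\eqref{eq}.

\subsection{Preliminaries}

The next statement collects the Krylov--Safonov estimate and its standard
consequence for the gradient; see~\cite{LW1,IS} for~(i)
and~\cite[Section~4.2]{LW2} for~(ii).

\begin{prop}\label{p:classical}
Let $F$ satisfy \textup{(F1)}, and let $u$ solve~\eqref{eqg} with $L<\infty$.
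There are universal constants $C,\gamma>0$ such that:
\begin{itemize}
\item[(i)] $\|u\|_{C^{0,\gamma}(Q_{1/2})}\le CL$;
\item[(ii)] $Du$ exists and is continuous in $Q_1$, and $|Du|\le CL$ in
$Q_{7/8}$.
\end{itemize}
\end{prop}

By (F1) and the usual theorem on differences of viscosity solutions
(\cite{LW2}; see also \cite[Theorem~8.3]{CIL}), each quotient
$v=h^{-1}\big(u(x\pm he_i,t)-u(x,t)\big)$, $h>0$, satisfies
$\partial_tv+\Pp(D^2v)\ge-L$. Letting $h\to0$, we get
\begin{equation}\label{diff}
\partial_tv+\Pp(D^2v)\ge-L\quad\text{in }Q_1,\qquad
\text{for }v=\pm u_{x_i},\ 1\le i\le d .
\end{equation}

The following is a special case of Y.~Wang's theorem~\cite{YW}. Under (F1) it
has a short proof by compactness, which we adapt
from~\cite[Section~4]{ASS}.

\begin{prop}\label{p:flat}
Let $F$ satisfy \textup{(F1)} and \textup{(F2)}, and let $0<\alpha<1$. There is
$\delta_\alpha>0$, depending only on $d,\lambda,\Lambda,\omega,\alpha$, such
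that if $u$ solves~\eqref{eq} in $Q_r(z)$ and $|u-P|\le\delta_\alpha r^2$ there
for some polynomial solution $P$, then $u\in C^{2,\alpha}(Q_{r/2}(z))$.
\end{prop}

\begin{proof}
If $z=(x_0,t_0)$, the function $r^{-2}(u-P)(x_0+rx,t_0+r^2t)$ solves~\eqref{eq}
for the operator $F(D^2P+\cdot)-F(D^2P)$, which has the same
$\lambda,\Lambda,\omega$. So we may take $Q_r(z)=Q_1$, $P=0$ and $F(0)=0$.

Consider solutions of $\partial_th=\tr(AD^2h)$ in $Q_{1/2}$, with $|h|\le1$ and
a constant matrix $\lambda I\le A\le\Lambda I$. Such an $h$ differs from its
quadratic Taylor polynomial at the origin by at most $C\theta^3$ in
$Q_\theta$. Fix $\theta\le\frac14$ with
$C\theta^3\le\frac12\theta^{2+\alpha}$. We claim that, for some
$\delta=\delta(d,\lambda,\Lambda,\omega,\alpha)>0$,
\begin{equation}\label{improve}
\sup_{Q_1}|u|\le\sigma\le\delta\quad\Longrightarrow\quad
\sup_{Q_\theta}|u-P|\le\sigma\theta^{2+\alpha}
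\text{ for some polynomial solution }P .
\end{equation}
Otherwise there are counterexamples $F_k,u_k,\sigma_k$ with
$0<\sigma_k\to0$. Along a subsequence, by (F1) and (F2), the operators
$G_k(M):=F_k(\sigma_kM)/\sigma_k$ converge locally uniformly to $-\tr(AM)$ with
$\lambda I\le A\le\Lambda I$. By Proposition~\ref{p:classical}(i) and
stability, we may also assume that $u_k/\sigma_k$ converges uniformly in
$Q_{1/2}$ to a function $h$ as above. If $P$ is its Taylor polynomial, then
$c_k:=\partial_tP+G_k(D^2P)\to0$. For large $k$, the polynomial solution
$\sigma_k(P-c_kt)$ for $F_k$ satisfies the conclusion of~\eqref{improve}, a
contradiction.

Take $\delta_\alpha=\delta/4$, and let $z'\in Q_{1/2}$ and $r_k=\theta^k/2$.
Starting from $P_0=0$, repeated use of the rescaling and of~\eqref{improve}
gives polynomial solutions $P_k$ with $|u-P_k|\le\delta\theta^{k\alpha}r_k^2$
in $Q_{r_k}(z')$. They converge geometrically to a quadratic polynomial
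$P_{z'}$ with $|u-P_{z'}|\le C\rho^{2+\alpha}$ in $Q_\rho(z')$ for all
$\rho\le\frac12$, where $C$ is independent of $z'$. This is the standard
pointwise characterization of $C^{2,\alpha}(Q_{1/2})$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

Let $\Sigma$ be the set of points of $\Omega$ having no neighborhood in which
$u$ is $C^{2,1/2}$. It is relatively closed. Suppose that
$(x,t)\in\Omega\setminus\Sigma$, and put $z_r=(x,t+r^2/8)$. For small $r$, the
Taylor polynomial of $u$ at $z_r$ is a polynomial solution within $Cr^{5/2}$ of
$u$ in $Q_r(z_r)$. Since $(x,t)\in Q_{r/2}(z_r)$, Proposition~\ref{p:flat}
shows that $u$ is $C^{2,\alpha}$ near $(x,t)$ for each $\alpha<1$.

It remains to bound the dimension of $\Sigma$. Hausdorff dimension is stable
under countable unions. After a translation and a parabolic dilation, it is
thus enough to assume $\ol Q_1\subseteq\Omega$ and to consider a compact set
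$S\subseteq\Sigma\cap V$. Let $r<\frac1{16}$ be so small that
\[
S_r:=S+\big(B_r\times(0,2r^2)\big)\subseteq V ,
\]
and write $\delta=\delta_{1/2}$. We claim that $\Psi>\delta/(2r)$ on $S_r$.
Indeed, if $z\in S_r$ and $\Psi(z)<3\delta/(4r)$, then $u$ is within
$\delta(4r)^2$ of a polynomial solution in $Q_{4r}(z)\subseteq Q_{3/4}$. By
Proposition~\ref{p:flat}, $Q_{2r}(z)$ does not meet $\Sigma$, contrary to the
definition of $S_r$.

Theorem~\ref{t:w3} now gives $|S_r|\le C'r^\eps$, with $C'$ independent of $r$.
The set $S_r$ contains a translate of the Euclidean $\rho$-neighborhood of $S$,
where $\rho=r^2$. Hence a maximal $2\rho$-separated subset of $S$ has
$O(\rho^{\eps/2-d-1})$ points, and the balls of radius $2\rho$ around them
cover $S$. The dimension of $S$ is therefore at most $d+1-\eps/2$, and we take
$\eps_0=\eps/2$. The modulus $\omega$ has affected only $C'$. \qed

\section{Parabolic $W^{2,\eps}$ estimate}\label{s:w2}

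Fix a bounded cylinder $Q=B_R\times(t_1,t_2)$. For $v\in C(\ol Q)$ and
$(x,t)\in Q$, let $\Theta_v(x,t)\in[0,\infty]$ be the infimum of those $A\ge0$
for which there is $p\in\R^d$ such that
\begin{equation}\label{theta}
v(x',t')\ge v(x,t)+p\cdot(x'-x)-A\big(\tfrac12|x'-x|^2+t-t'\big)
\quad\text{for all }(x',t')\in Q,\ t'\le t .
\end{equation}
If $v_k\to v$ uniformly and $z_k\to z\in Q$, then
\begin{equation}\label{lsc}
\Theta_v(z)\le\liminf_{k\to\infty}\Theta_{v_k}(z_k).
\end{equation}
Indeed, when the openings $A_k$ are bounded, so are the slopes $p_k$, as one
sees by testing~\eqref{theta} on a small sphere at time $t_k$. We may then pass
to the limit along a subsequence for $t'<t$, and reach $t'=t$ by continuity.
The same argument shows that the infimum is attained when it is finite.
By~\eqref{lsc}, $\Theta_v$ is lower semicontinuous, hence measurable.

In this section, $C$ denotes constants depending only on $d,\lambda,\Lambda$
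and $Q$.

\begin{prop}\label{p:w2}
There is a universal $\eps\in(0,1)$ with the following property. If $K>0$, and
$v$ is continuous and satisfies $|v|\le K$ and $\partial_tv+\Pp(D^2v)\ge-K$ in
a neighborhood of $\ol Q$, then
\[
\int_Q\Theta_v^\eps\le CK^\eps .
\]
\end{prop}

We first treat smooth functions. An $L^{d+1}$ right-hand side is allowed, so
that we can mollify afterwards.

\begin{lemma}\label{l:smooth}
There is a universal $\eps\in(0,1)$ such that, if $v\in C^\infty(\ol Q)$,
$|v|\le1$ and $\partial_tv+\Pp(D^2v)\ge-f$ with $f\ge0$ continuous, then
\[
\int_Q\Theta_v^\eps\le C\Big(1+\int_Qf^{d+1}\Big).
\]
\end{lemma}

\begin{proof}
Write $\Theta=\Theta_v$. This function is bounded, since $v$ is smooth. For
$\kappa\ge1$, define the vertex map
\[
T(x,t):=\Big(x+\frac{Dv(x,t)}\kappa,\
t-\frac{v(x,t)}\kappa-\frac{|Dv(x,t)|^2}{2\kappa^2}\Big).
\]

\step{1}{The image of the contact set}
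We claim that $T(\{\Theta\le\kappa\})$ contains every $(y,s)$ with
\[
|y|<R-2/\sqrt\kappa,\qquad t_1+1/\kappa<s<t_2-1/\kappa .
\]
These points fill $Q$ up to a set of measure $C/\sqrt\kappa$. Given such a
point, put
\[
\psi(x,t):=v(x,t)+\kappa\big(\tfrac12|x-y|^2-t+s\big).
\]
Since $|v|\le1$, we have $\psi(\cdot,t_1)>0$ and $\psi(y,s+1/\kappa)\le0$. So
there is a first time $t\in(t_1,s+1/\kappa]$ at which
$\min_{\ol B_R}\psi(\cdot,t)=0$. If $x$ is a minimum point, then
$\frac\kappa2|x-y|^2=\kappa(t-s)-v(x,t)\le2$, and hence $(x,t)\in Q$. The
inequality $\psi\ge0$ up to time $t$ is exactly~\eqref{theta} with $A=\kappa$
and $p=\kappa(y-x)$. Thus $\Theta(x,t)\le\kappa$. The identities
$D\psi(x,t)=0$ and $\psi(x,t)=0$ say that $T(x,t)=(y,s)$.

\step{2}{The Jacobian}
Let $\mu_1,\dots,\mu_d$ be the eigenvalues of $D^2v$, and let
$\mu_0=-\partial_tv$. In the Jacobian matrix of $T$, add $v_{x_i}/\kappa$ times
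the $i$th row to the last row, for $1\le i\le d$. The last row becomes
$(0,\dots,0,1-\partial_tv/\kappa)$, so the Jacobian determinant is
\[
J=\prod_{j=0}^d\Big(1+\frac{\mu_j}\kappa\Big).
\]
By~\eqref{theta}, $\mu_j\ge-\Theta$ for every $j$. The differential inequality
reads $\sum_{j=0}^da_j\mu_j\le f$, with $a_0=1$ and
$a_1,\dots,a_d\in[\lambda,\Lambda]$. Together these give
\[
-\Theta\le\mu_j\le\frac{1+d\Lambda}{\min\{1,\lambda\}}\,(\Theta+f),
\qquad 0\le j\le d .
\]
On $\{\Theta\le\kappa\}$, all the factors of $J$ are nonnegative. We use
$(1+h)^{d+1}\le1+2^{d+1}(h+h^{d+1})$ for $h\ge0$, together with
$\Theta/\kappa\le1$ and $\kappa\ge1$. This yields a universal $N\ge1$ such that
\[
0\le J\le1+\frac N\kappa\big(\Theta+1+f^{d+1}\big)
\quad\text{on }\{\Theta\le\kappa\}.
\]

\step{3}{Integration}
By the area formula and the first two steps,
\[
|Q|-\frac C{\sqrt\kappa}\le\int_{\{\Theta\le\kappa\}}J
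\le|\{\Theta\le\kappa\}|+\frac N\kappa\int_{\{\Theta\le\kappa\}}\Theta
+\frac N\kappa\int_Q(1+f^{d+1}).
\]
Subtract $|\{\Theta\le\kappa\}|$ from both sides, and set
$E:=1+\int_Qf^{d+1}$. We obtain
\[
|\{\Theta>\kappa\}|\le\frac N\kappa\int_{\{\Theta\le\kappa\}}\Theta
+CE\min\{1,\kappa^{-1/2}\}.
\]
This also holds for $0<\kappa<1$, provided $C\ge|Q|$. Let
$\eps:=1/(N+2)<\frac12$. Multiply by $\kappa^{\eps-1}$ and integrate over
$(0,\infty)$. Fubini's theorem gives
\[
\frac1\eps\int_Q\Theta^\eps\le\frac N{1-\eps}\int_Q\Theta^\eps+CE .
\]
The integrals are finite, and
$\frac1\eps-\frac N{1-\eps}=\frac{N+2}{N+1}>1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:w2}]
Dividing by $K$, we may assume that $K=1$. By~\eqref{lsc} and Fatou's lemma, a
bound on $\int_Q\Theta_v^\eps$ passes to uniform limits.

Consider the infimal convolutions $\min_{z'}\{v(z')+k|z-z'|^2\}$, where $z'$
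ranges over a compact neighborhood of $\ol Q$ and $|\cdot|$ is the Euclidean
norm of $\R^{d+1}$. They converge uniformly to $v$ as $k\to\infty$. For large
$k$ they satisfy the same hypotheses as $v$ near $\ol Q$, and they are
Lipschitz and semiconcave in $(x,t)$; see~\cite[Appendix]{CIL}. We may
therefore assume that $v$ itself is Lipschitz and semiconcave.

By Alexandrov's theorem, $v$ has a second order Taylor expansion at almost
every point. At such a point, $\partial_tv+\Pp(D^2v)\ge-1$ holds for the Taylor
coefficients, and the standard mollifications $v_j$ of $v$ satisfy
$\partial_tv_j\to\partial_tv$ and $D^2v_j\to D^2v$. Moreover, $|\partial_tv_j|$
and the eigenvalues of $D^2v_j$ are bounded above independently of $j$. Hence
the functions
\[
f_j:=\max\big\{0,\,-\partial_tv_j-\Pp(D^2v_j)\big\}
\]
are uniformly bounded on $Q$, and converge almost everywhere to a limit which
is at most $1$. By dominated convergence, $\lim_j\int_Qf_j^{d+1}\le|Q|$. Apply
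Lemma~\ref{l:smooth} to $v_j$ and let $j\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{t:w3}}\label{s:w3}

We may assume that $0<L<\infty$. From now on
$Q:=B_{3/4}\times(-\frac9{16},-\frac14)$, which is the part of $Q_{3/4}$ below
time $-\frac14$. Note that $V\subseteq Q$ and $\ol Q\subseteq Q_{7/8}$. Define
\[
H:=L+\sum_{i=1}^d\big(\Theta_{u_{x_i}}+\Theta_{-u_{x_i}}\big)
\quad\text{in }Q .
\]

\begin{lemma}\label{l:expansion}
We have $\Psi\le CH$ in $V$, with $C$ universal.
\end{lemma}

\begin{proof}
Fix a point of $V$ at which $A:=H$ is finite, and translate it to the origin.
Let $Q^-$ be the part of the translated cylinder $Q$ where $t\le0$. Its cross
section is a ball containing $\ol B_{1/4}$, and its height is less than $1$.

\step{1}{Increments in space}
Each $u_{x_i}$ is touched at the origin, from below and from above, by
paraboloids as in~\eqref{theta}. Their slopes must agree, so there is a matrix
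$M_0$ such that
\[
|Du(x,t)-Du(0,0)-M_0x|\le A(|x|^2+|t|)\quad\text{in }Q^- .
\]
Let $M$ be the symmetric part of $M_0$, and set
\[
P(x,t):=u(0,0)+Du(0,0)\cdot x+\big(g(0,0)-F(M)\big)t+\tfrac12x\cdot Mx,
\qquad w:=u-P .
\]
Then $\partial_tP+F(D^2P)=g(0,0)$. Since $x\cdot Mx=x\cdot M_0x$, integration
along the segment from $(0,t)$ to $(x,t)$ gives
\begin{equation}\label{space}
|w(x,t)-w(0,t)|\le A|x|\,(|x|^2+|t|)\quad\text{in }Q^- .
\end{equation}

\step{2}{Increments in time}
Let $r>0$ be such that $(0,-r^2)\in Q^-$. Then
$Z:=\ol B_{r/4}\times[-r^2,0]\subseteq Q^-$. In $Z$ we have
$|g-g(0,0)|\le2Ar$, because $L\le A$. So (F1) and~\eqref{space} yield
\begin{equation}\label{inZ}
\partial_tw+\Pm(D^2w)\le2Ar,\qquad |w(x,t)-w(0,t)|\le\tfrac12Ar^3
\quad\text{in }Z,
\end{equation}
and the same two inequalities hold for $-w$. Put
\[
\phi(x,t):=Ar\,\big(16|x|^2+C_0t\big),\qquad C_0:=32d\Lambda+3 ,
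\]
and let $(x,t)$ be a maximum point of $w-\phi$ over $Z$. We cannot have
$|x|=r/4$, for then $\phi(x,t)-\phi(0,t)=Ar^3>w(x,t)-w(0,t)$. We cannot have
both $|x|<r/4$ and $t>-r^2$, since $\partial_t\phi+\Pm(D^2\phi)=3Ar$ would
contradict~\eqref{inZ}. Thus $t=-r^2$, and
\[
0=(w-\phi)(0,0)\le w(x,-r^2)+C_0Ar^3\le w(0,-r^2)+(C_0+1)Ar^3 .
\]
Repeating this for $-w$, we find that $|w(0,-r^2)|\le(C_0+1)Ar^3$.

Together with~\eqref{space} and $|x|\,|t|\le|x|^3+|t|^{3/2}$, this gives
\[
|u-P|\le(C_0+2)A\,\big(|x|^3+|t|^{3/2}\big)\quad\text{in }Q^- .
\]
Hence $\Psi\le6(C_0+2)A$ at the chosen point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:w3}]
By Proposition~\ref{p:classical}(ii) and~\eqref{diff}, each of the $2d$
functions $\pm u_{x_i}$ satisfies the hypotheses of Proposition~\ref{p:w2} with
$K=CL$. Since $a\mapsto a^\eps$ is subadditive, $\int_QH^\eps\le CL^\eps$.
Lemma~\ref{l:expansion} and Chebyshev's inequality now give
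\[
\big|\{z\in V:\Psi(z)>\kappa\}\big|\le\big|\{z\in Q:CH(z)>\kappa\}\big|
\le C\,(L/\kappa)^\eps .\qedhere
\]
\end{proof}

\end{document}
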